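\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\vP{\vec{\mathbb P}}
\newcommand\vE{\vec{\mathbb E}}
\newcommand\pto{\overset{\mathrm{p}}{\to}}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\tp{\tilde p}
\newcommand\ett{\mathbf 1}
\newcommand\sd{\mathbin{\triangle}}

\begin{document}

\title[Graphs, epidemics and arbitrary local vaccination]
{Graphs with specified degree distributions, simple epidemics and
arbitrary local vaccination strategies}
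\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a uniformly random graph with given degrees, where the degree
distribution and its mean converge, and an epidemic that crosses each
edge with probability $p$. Individuals are vaccinated in advance by an
arbitrary local rule, which may be random and of unbounded range.
For $p<1$ we prove that the probability of a major outbreak converges
to the survival probability on the limiting tree, and we identify the
giant components, of which there may be several. For $p=1$ we give a
necessary and sufficient condition on the rule. It holds for every
rule of finite range if the degrees have a finite second moment, and
no lower moment suffices. In particular, the theorems of Britton,
Janson and Martin-L\"of hold without their second moment assumption
and with exponential error bounds, and we answer a question of van der
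Hofstad and Pandey on the removal of central vertices.
\end{abstract}

\maketitle

\section{Introduction}

When a community is modelled by a random graph, the outcome of a
simple epidemic is a component of a random subgraph, and vaccination
is the removal of vertices. Those who vaccinate seldom know the whole
graph, so the decision about an individual has to rest on what can be
seen nearby. Such decisions depend on the graph and on each other, and
the graph that remains is in general no longer of the kind one started
with.

Britton, Janson and Martin-L\"of \cite{BJM} studied four such
strategies (uniform, acquaintance and two edgewise ones) on a uniform
random graph with given degrees. Assuming $\sum_i d_i^2=O(n)$, they
found for each strategy a branching process whose survival probability
$\tau$ is both the limiting probability of a major outbreak and the
proportion of the unvaccinated that such an outbreak infects.

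Here we treat all local strategies at once, and we drop the second
moment assumption. If the transmission probability $p$ is less than 1,
then the probability of a major outbreak always converges to the
survival probability on the limiting Galton--Watson tree. The size of
the outbreak is more delicate, since there may be several giant
components. We show that, up to the deletion of $o(n)$ edges, they
correspond exactly to the classes of indistinguishable infinite
clusters on the tree, and we give simple conditions for there to be
only one. For $p=1$ these conclusions hold precisely when no cluster on
the tree has one or two ends. We verify this for all rules of finite
range when the degrees have finite variance, and we show by an example
that the moment is sharp. For rules of finite range we also obtain a
reproduction number and exponential error bounds.

Earlier extensions of \cite{BJM} concern particular strategies.
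Removal according to the degree is treated by Janson \cite{J09} and by
Janson, Luczak and Windridge \cite{JLW}, and variants of acquaintance
vaccination by Ball and Sirl \cite{BS}. For the graph without
vaccination, Bollob\'as and Riordan \cite{BR} removed the second
moment assumption and proved exponential bounds. Van der Hofstad and
Pandey \cite{HP} considered removal according to any centrality
measure of finite range. They proved that the survival probability
bounds the giant from above, found the giant for degree centrality,
and asked for its size in general. Theorems \ref{Tmain}--\ref{Tclass}
answer this when the degrees have finite variance. Criteria for a
local limit to determine the giant, to be checked in each model, are
given in \cite{H,DPS}, and graphs with finitely many prescribed vertex
types are studied in \cite{GM,M}. On the infinite side, a theorem of
Chifan and Ioana \cite{CI} implies that the non-hyperfinite clusters
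of a factor of i.i.d.\ percolation on a Cayley graph fall into
countably many classes. Cs\'oka, Mester and Pete \cite{CMP} gave a
quantitative probabilistic proof for regular trees. For regular trees,
part (i) of Theorem~\ref{Tmain} is thus known; our concern is its
relation to the finite graph.

Section~\ref{Smodels} defines the models, and Section~\ref{Sresults}
contains the results, with motivation and examples. The limiting tree
is analysed in Section~\ref{Stree} and the finite graph in
Section~\ref{Sgiant}.

\section{Models}\label{Smodels}

\subsection{Graphs}
For each $n$, let $(d_i)_1^n$ be non-negative integers with even sum
$2m$, of which $n_j$ equal $j$. The multigraph $G^*(n,(d_i)_1^n)$ is
obtained by giving vertex $i$ a set of $d_i$ half-edges and matching
all half-edges uniformly at random. Conditioned on being simple, it is
the uniform simple graph $G(n,(d_i)_1^n)$. We write $G_n$ for either
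of them; all results hold for both. The following is assumed
throughout.

\begin{condition}\label{C1}
For some probability distribution $(p_j)_0^\infty$,
\begin{enumerate}
\item $n_j/n\to p_j$ for every $j$;
\item $2m/n\to\mu:=\sum_j jp_j\in(0,\infty)$;
\item $p_0+p_2<1$.
\end{enumerate}
\end{condition}

These assumptions are needed even without vaccination, see \cite{BR}.
Let $D$ have distribution $(p_j)$ and put $\tp_j=jp_j/\mu$. By (i) and
(ii) the degrees are uniformly integrable. Hence there is an
increasing function $\phi$ with $\phi(0+)=0$ such that, for all vertex
sets $S$ and events $B$,
\begin{equation}\label{ui}
\sum_{i\in S}d_i\le\phi(|S|/n)\,n,\qquad \E[D;B]\le\phi(\P(B)).
\end{equation}

A directed edge $e$ has tail $e^-$, head $e^+$ and reverse $\bar e$.
We identify it with its half-edge at $e^-$. Its \emph{children} are
the directed edges other than $\bar e$ with tail $e^+$.

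The local limit of $G_n$ is the Galton--Watson tree $T$ whose root $o$
has degree $D$ and whose other vertices have degree distribution
$(\tp_j)$. We also use the law $\vP$ of $T$ rooted at a directed edge,
given by $\mu\vE g=\E\sum_{e:e^-=o}g(T,e)$. Deleting $e$ leaves two
\emph{half-trees} $T^-(e)\ni e^-$ and $T^+(e)\ni e^+$, which under
$\vP$ are independent Galton--Watson trees.

We write $C_j(G)$ for the order of the $j$th largest component of $G$,
and $N_{\ge k}(G)$ for the number of vertices in components of order
at least $k$. An event holds \emph{whp} if its probability tends to 1.

\subsection{Epidemic model}
Every vertex and half-edge of $G_n$ and of $T$ carries a fixed finite
number of independent \emph{marks}, uniform on $[0,1]$. One mark on
each half-edge is reserved for the disease. An edge \emph{transmits}
if the sum modulo 1 of its two reserved marks is less than $p$, where
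$0<p\le1$. Thus edges transmit independently with probability $p$.

An edge is \emph{open} if it transmits and neither endpoint is
vaccinated. Let $H_n$ be the spanning subgraph of $G_n$ formed by the
open edges. The epidemic starts at a uniformly chosen unvaccinated
vertex and infects its component in $H_n$. The order $Z_n$ of this
component is the final size.

\subsection{Vaccination strategies}
A \emph{property} is a measurable, isomorphism invariant set $A$ of
rooted marked multigraphs. We let $A(G)$ be the set of vertices $x$
with $(G,x)\in A$, and write $\P(A)=\P((T,o)\in A)$. A property has
\emph{finite range} $r$ if it depends only on the marked ball of
radius $r$ about the root. Random vertex sets $A_n$ \emph{follow} $A$
if for every $\eps>0$ there is a property $A'$ of finite range with
\begin{equation}\label{follow}
\P(A\sd A')<\eps\qquad\text{and}\qquad
|A_n\sd A'(G_n)|<\eps n\quad\text{whp}.
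\end{equation}
The same terms are used for directed edges, with $\mu\vP$ in place of
$\P$.

\subsubsection{Local strategies}
A strategy is a sequence of random sets $V_n$ of vaccinated vertices.
It is \emph{local}, with \emph{rule} $V$, if it follows a property $V$
that does not involve the reserved marks. The coverage is $v=\P(V)$,
and we assume $v<1$. The basic case is $V_n=V(G_n)$ with $V$ of finite
range. No continuity in the marks is required.

\subsubsection{Tolerant rules}
A rule is \emph{tolerant} if the following holds for almost every
marked tree and every finite vertex set $U$. There is a finite set of
marks whose resampling, with positive probability, replaces $V(T)$ by
$V(T)\setminus U'$ for some finite $U'\supseteq U$. This is a version
of the insertion tolerance of Lyons and Schramm \cite{LS}. Any rule
becomes tolerant if each vaccination fails independently with a
positive probability.

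In \emph{uniform} vaccination, vertices are vaccinated independently
with probability $v$. In \emph{acquaintance} vaccination \cite{CHB},
as formulated in \cite{BJM}, each directed edge independently causes
its head to be vaccinated with probability $1-e^{-c/d}$, where $d$ is
the degree of its tail. In the two \emph{edgewise} strategies, each
half-edge, or each edge, is sampled independently with a fixed
probability less than 1, and the incident vertices are vaccinated. All
four rules have finite range. They are tolerant, as one sees by
resampling the marks responsible for the vaccinations in $U$.

\subsubsection{Centrality rules}
A \emph{centrality rule} is a rule of finite range that uses no marks.
An example is to vaccinate where a strictly local centrality measure
\cite{HP} exceeds a threshold. Such a rule is \emph{monotone} if a
vertex that is unvaccinated in a tree is unvaccinated in every subtree
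containing it. This is the case if centrality is the number of
vertices within distance $r$, or a count of walks of length at most
$r$ with non-negative weights.

Normalized PageRank with damping factor $a$ has unbounded range, but
on average it differs by at most $a^{r+1}$ from its $r$-step
truncation. Vaccinating where it exceeds a threshold is therefore a
local strategy, provided that the threshold is not an atom of the
limiting distribution.

\section{Main results}\label{Sresults}

Fix a local strategy and $p$. Applying the rule to $T$ gives a forest
$H$ of open edges, whose components we call \emph{clusters}. Let $\cC$
be the cluster of the root, and put
\[
I=\{|\cC|=\infty\},\qquad \theta=\P(I),\qquad \tau=\theta/(1-v).
\]

\subsection{General local strategies}
One expects about $\theta n$ vertices to lie in giant components. Two
things can spoil the picture found in \cite{BJM}. First, an infinite
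cluster may be so thin that very few further vaccinations destroy it.
The next condition excludes this. (The number of \emph{ends} of a tree
is the number of rays, i.e.\ infinite self-avoiding paths, from a
given vertex.)

\begin{condition}\label{C2}
Almost surely, no cluster has exactly one or two ends.
\end{condition}

Secondly, the strategy may split the population into groups with no
contact. Call a property $A\subseteq I$ \emph{invariant} if a.s.\
$A(T)$ is a union of clusters. A \emph{class} is an invariant property
of positive probability that contains no invariant property of smaller
positive probability. We identify properties that agree a.s.

\begin{theorem}\label{Tmain}
Consider any local strategy, and suppose that Condition~\ref{C2}
holds.
\begin{enumerate}
\item $I$ is the disjoint union of at most countably many classes
$A_1,A_2,\dots$. Let $\theta_1\ge\theta_2\ge\dots$ be their
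probabilities, padded with zeros, so that $\sum_j\theta_j=\theta$.
\item If $A_{j,n}$ follows $A_j$, then all but $o_p(n)$ of the
$\theta_jn+o_p(n)$ vertices of $A_{j,n}$ lie in a single component of
$H_n$.
\item There is a set $F_n$ of $o_p(n)$ edges such that
$C_j(H_n-F_n)/n\pto\theta_j$ for every $j$.
\item If $\omega(n)\to\infty$ and $\omega(n)/n\to0$, then
\[
N_{\ge\omega(n)}(H_n)/n\pto\theta,\qquad \P(Z_n\ge\omega(n))\to\tau.
\]
\item If there is at most one class, then $C_1(H_n)/n\pto\theta$ and
$C_2(H_n)/n\pto0$. Moreover, $Z_n/((1-v)n)$ converges in distribution
to a variable that equals $\tau$ with probability $\tau$ and $0$
otherwise.
\end{enumerate}
Conversely, if Condition~\ref{C2} fails, then \textup{(iv)} fails for
some strategy with the same rule.
\end{theorem}

In most cases Condition~\ref{C2} is automatic.

\begin{theorem}\label{Tends}
Condition~\ref{C2} holds in each of the following cases:
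\begin{enumerate}
\item $p<1$;
\item the rule is tolerant;
\item the rule has finite range and $\E D^2<\infty$.
\end{enumerate}
\end{theorem}

For $p=1$ and a rule outside (ii) and (iii), such as untruncated
PageRank, the condition has to be checked separately. We do not do
that here.

\subsection{The number of giant components}
The \emph{backbone} of a forest consists of the edges that lie on
doubly infinite paths. For a centrality rule of range $r$, the
\emph{shape} of a directed edge is the unmarked tree within distance
$r$ of its endpoints. The \emph{shape graph} has a vertex for each
shape that occurs in the backbone of $H$ with positive probability.
Two shapes are adjacent if with positive probability they occur in the
backbone of the same cluster.

\begin{theorem}\label{Tclass}
Suppose that Condition~\ref{C2} holds.
\begin{enumerate}
\item A tolerant rule has at most one class.
\item For a centrality rule there is one class for each component of
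the shape graph. It consists of the infinite clusters whose backbone
shapes lie in that component.
\item A monotone centrality rule has at most one class.
\end{enumerate}
\end{theorem}

\subsection{The reproduction number}
A reproduction number should be the growth rate of the expected
generation sizes. These expectations may be infinite, so we truncate.
Let $X_\ell^\Delta$ be the number of open paths of length $\ell$ from
$o$ whose vertices all have degree at most $\Delta$ in $T$, and define
\begin{equation}\label{R}
R=\sup_\Delta\limsup_{\ell\to\infty}(\E X_\ell^\Delta)^{1/\ell}.
\end{equation}
Note that $R$ is proportional to $p$.

\begin{theorem}\label{TR}
Let $V_n=V(G_n)$ with $V$ of finite range, and suppose that
Condition~\ref{C2} holds.
\begin{enumerate}
\item $\theta>0$ if and only if $R>1$.
\item If there is at most one class, then for every $\eps>0$ there is
$c_\eps>0$ such that, for large $n$,
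\[
\P\bigl(|C_1(H_n)-\theta n|>\eps n\text{ or }C_2(H_n)>\eps n\bigr)
\le e^{-c_\eps n}.
\]
\end{enumerate}
\end{theorem}

\subsection{Uniform, acquaintance and edgewise vaccination}
These rules are tolerant and of finite range. The Galton--Watson
processes of \cite[Section 3]{BJM} describe their clusters in $T$
exactly, whatever the variance of $D$. The theorems above thus give
the following.

\begin{corollary}\label{CBJM}
The four theorems of \cite[Section 3]{BJM} hold for the simple graph
$G(n,(d_i)_1^n)$ and all $0<p\le1$ under Condition~\ref{C1} alone. The
exponential bound of Theorem~\ref{TR}\textup{(ii)} holds in each case.
\end{corollary}

For example, suppose that $\E D^2=\infty$. After uniform vaccination
the offspring mean is infinite for every $v<1$, so a major outbreak
remains possible. After acquaintance vaccination, with
$\alpha=\sum_k\tp_ke^{-c/k}$, the coverage is $1-\E\alpha^D<1$ and the
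offspring mean is
\[
p\sum_{k\ge2}(k-1)\alpha^{k-2}e^{-2c/k}\tp_k .
\]
This is finite for $c>0$ and tends to 0 as $c\to\infty$, so some
finite $c$ prevents major outbreaks. This contrast for heavy tails was
the motivation in \cite{CHB}.

\subsection{Examples}

\begin{example}[Several giants]
Let all degrees be 11 and let $p=0.9$. Each person refuses the vaccine
with probability $1/8$, and we vaccinate the non-refusers who have a
refusing friend. A cluster of refusers is a branching process with
offspring mean $10p/8>1$. A cluster of unvaccinated non-refusers is
one with mean $10p(7/8)^{10}>1$. No open edge joins the two groups, so
by Theorem~\ref{Tmain} each contains a giant component. The conclusion
of (v) therefore fails.

A positive proportion of the vaccinated have transmitting edges to
giants of both groups. Exempting one such person merges two giants
without changing the rule. Hence $F_n$ cannot be omitted from (iii).
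\end{example}

\begin{example}[The moment in Theorem~\ref{Tends}(iii) is sharp]
Let $p=1$ and $p_{2^j}\propto j^54^{-j}$ for $j\ge1$, so that
$\E D^a<\infty$ for all $a<2$. Take degree sequences that satisfy
Condition~\ref{C1} and consist of powers of 2 not exceeding $\log n$.
We construct a rule of finite range with $\theta>0$ but
$C_1(H_n)=n^{o(1)}$.

A vertex of degree $2^j$ has \emph{level} $j$, and it is a \emph{hub}
with probability $j^{-9}$. Each hub of level $j$ picks at random, if
it can, one neighbour that is a non-hub of level $j$ and is adjacent
to a hub of level $j+1$. Hubs and picked vertices are
\emph{candidates}; at level $j$ they have rank $2j$ and $2j+1$,
respectively. We vaccinate everybody except the candidates that have
at most one candidate neighbour of equal or higher rank.

Along an open path, once the rank has failed to increase it decreases
strictly. Open paths in $G_n$ thus have length $O(\log\log n)$, and
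$C_1(H_n)\le(\log n)^{O(\log\log n)}$.

In $T$, let $x$ be a hub of large level $j$ with unexplored
descendants, which is the root or has a parent of level $j-1$. A new
edge leads to a hub of level $i$ with probability of order
$i^{-4}2^{-i}$. So each child of $x$ is eligible for picking with
probability of order $j2^{-j}$. Except with probability
$e^{-\Omega(j)}$, $x$ picks a child $y$. This $y$ has a child $x'$
that is a hub of level $j+1$, and the descendants of $x'$ are
unexplored.

Call a vertex \emph{dangerous} if it has some level $i\ge j$ and
either is a hub or has hubs of both levels $i$ and $i+1$ among its
children. This has probability $O(j^{-3}2^{-j})$. If $x$ has no
dangerous child, and $y$ has none except $x'$, then $x$ and $y$ are
unvaccinated. The first requirement fails with probability
$O(j^{-3})$. The second fails with probability $O(j^{-2})$, since the
expected number of eligible pairs $(y,x')$ is $O(j)$. We now repeat
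the construction from $x'$, without conditioning on these two
requirements. The failure probabilities are summable, so a root that
is a hub of high level starts an open ray with positive probability.
\end{example}

\section{Preliminaries on branching processes}\label{Stree}

The marked tree satisfies the mass transport principle \cite{AL}: for
every measurable, isomorphism invariant $g\ge0$,
\[
\E\sum_xg(T,o,x)=\E\sum_xg(T,x,o).
\]
In particular, what holds a.s.\ at the root vertex or the root edge
holds a.s.\ at all vertices or edges. A \emph{factor forest} is a
spanning subgraph of $T$ defined by a symmetric property of edges,
possibly using extra marks. A \emph{branch} of a cluster is one of the
two parts left when an edge of the cluster is deleted.

\subsection{Three lemmas on clusters}
The first two proofs are standard uses of mass transport, cf.\
\cite{Ha,AL}. The third uses a stationary walk, as in \cite{LS}.

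\begin{lemma}\label{Lbranch}
Let $F$ be a factor forest and $W$ a property. Almost surely, if a
cluster of $F$ meets $W(T)$, then each of its infinite branches
contains infinitely many vertices of $W(T)$.
\end{lemma}

\begin{proof}
Let each vertex of such a cluster divide a unit mass equally among the
nearest vertices of $W(T)$ in the cluster. If an infinite branch
contained only finitely many vertices of $W(T)$, all its mass would go
to a finite set. But the expected mass received is at most 1.
\end{proof}

Let $b(x)$ be the number of backbone edges of $H$ at $x$. It is never
1, and a cluster has at least three ends if and only if it contains a
vertex with $b\ge3$.

\begin{lemma}\label{Lstable}
Suppose that Condition~\ref{C2} holds, and let
$H^1\subseteq H^2\subseteq\cdots$ be factor forests with union $H$.
Almost surely, every directed edge that starts a ray in $H$ starts a
ray in some $H^i$.
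\end{lemma}

\begin{proof}
Let $B$ be the event that $\cC$ is infinite but contains no infinite
cluster of any $H^i$. A finite tree has average degree less than 2, so
mass transport gives $\E[\deg_{H^i}o;B]\le2\P(B)$. Hence
$\E[\deg_Ho;B]\le2\P(B)$.

Every infinite cluster has a non-empty connected backbone. Each of its
other edges is the first step towards the backbone for exactly one
vertex with $b=0$. Mass transport therefore gives
\[
\E[\deg_Ho;B]=\E[b(o);B]+2\P(b(o)=0,B)=2\P(B)+\E[(b(o)-2)^+;B].
\]
So a.s.\ on $B$ we have $b\le2$ throughout $\cC$, and
Condition~\ref{C2} yields $\P(B)=0$.

Now let $e$ start a ray in $H$. For some $i$, its cluster contains an
infinite cluster of $H^i$. By Lemma~\ref{Lbranch}, infinitely many
vertices of the branch ahead of $e$ lie in infinite clusters of $H^i$.
By K\"onig's lemma this branch contains a ray of $H^i$, and increasing
$i$ joins that ray to $e$.
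\end{proof}

\begin{lemma}\label{Lhalf}
Let $F$ be a factor forest, and let $A$ be a property such that a.s.\
$A(T)$ is a union of clusters of $F$. There is a measurable function
$\Phi$ of a half-tree, with its marks and its edges in $F$, such that
a.s.
\[
\ett\{e^+\in A(T)\}=\Phi(T^+(e))=\Phi(T^-(e))
\]
for every $e$ in the backbone of $F$. The marks on $e$ and $\bar e$
are not used by $\Phi$.
\end{lemma}

\begin{proof}
Regard $A$ as a property of directed edges, through their heads. Walk
on directed backbone edges by moving to a uniformly chosen backbone
child. The transition matrix is doubly stochastic, so by mass
transport the walk preserves $\vP$ restricted to the backbone. When it
starts at $e$, its law depends only on the edges of $F$ in $T^+(e)$.

Choose $A^i$ of finite range $r_i$ with $\vP(A\sd A^i)\le2^{-i}$. Let
$\Phi_i(T^+(e))$ be the probability that the walk is in $A^i$ after
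$r_i+2$ steps. Since $\ett_A$ is constant along the walk, the integral
of $|\Phi_i-\ett_A|$ over the backbone is at most $2^{-i}$. Take
$\Phi=\limsup_i\Phi_i$, and apply the result to both $e$ and $\bar e$.
\end{proof}

\subsection{The number of ends}

\begin{lemma}\label{Lone}
If $N_1,\dots,N_s$ are independent with values in
$\{0,1,\dots,\infty\}$, and $w=\P(\sum_iN_i=1)$, then
$\max_i\P(N_i=1)\ge2w-1$.
\end{lemma}

\begin{proof}
Assume $w>1/2$, and let $w_i=\P(N_i=\sum_jN_j=1)$. Let $k$ be the
least index with $\sum_{i\le k}w_i>(1-w)/2$. With
$X=\sum_{i\le k}N_i$ and $Y=\sum_{i>k}N_i$, independence gives
\[
\sum_{i\le k}w_i\sum_{i>k}w_i=\P(X=Y=0)\,\P(X=Y=1)\le(1-w)^2/4.
\]
Thus $\sum_{i>k}w_i\le(1-w)/2$, and so $w_k\ge w-(1-w)$.
\end{proof}

Let $N_f$ be the number of open rays whose first edge is $f$. For the
root edge $e$, put $U=\{N_e=1\}$. A cluster with one or two ends
contains an edge with $N_f=1$, so $\vP(U)=0$ implies
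Condition~\ref{C2}. Let $O_\ell$ be the set of edges $f$ that are
$\ell$ steps ahead of $e$ and such that all edges before $f$ on the
path from $e$ are open. Then $N_e=\sum_{f\in O_\ell}N_f$.

\begin{proof}[Proof of Theorem~\ref{Tends}\textup{(i)}]
This is a known feature of independent percolation on a fixed tree,
cf.\ \cite{PP}. Condition on the tree, on the vaccinated set, and on
which edges less than $\ell$ steps ahead of $e$ transmit. The $N_f$,
$f\in O_\ell$, are then independent, and each equals 1 with
probability at most $p$. By Lemma~\ref{Lone}, $U$ has conditional
probability at most $(1+p)/2<1$. Letting $\ell\to\infty$, L\'evy's
zero--one law gives $\vP(U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tends}\textup{(ii)}]
Resampling a given finite set of marks preserves the law of the tree,
and there are countably many such sets. Tolerance and $p>0$ thus imply
that, for almost every marked tree, we can \emph{open} any finite
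subtree. By this we mean changing finitely many marks so that $H$
gains finitely many edges, loses none, and then contains the subtree,
while the new marked tree avoids a prescribed null set.

Suppose that some cluster has one or two ends. Then $T$ is infinite,
and since $\tp_2<1$ it a.s.\ has infinitely many ends. By
Lemma~\ref{Lbranch} with $F=T$, each infinite branch of $T$ has
infinitely many vertices in infinite clusters of $H$, and hence
contains an open ray. Open a finite subtree that joins our cluster to
open rays in three disjoint branches. The new cluster has a vertex
with $b\ge3$. Far along an end of the old cluster, it has an infinite
branch with no such vertex. This contradicts Lemma~\ref{Lbranch}.
\end{proof}

Let $\cF_{i,j}(e)$ be generated by the first $i$ generations of
$T^-(e)$ and the first $j$ generations of $T^+(e)$. Here $e^\pm$ is
generation 1, and a vertex is recorded with its degree, its marks and
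the marks of its half-edges. Thus $\cF_{0,0}$ is trivial. For a rule
of finite range, fix $r\ge1$ such that $\{e\text{ is open}\}$ belongs
to $\cF_{r,r}(e)$. The last step of the next proof adapts the round
elimination argument of \cite{B+} for sinkless orientations.

\begin{proof}[Proof of Theorem~\ref{Tends}\textup{(iii)}]
Suppose that $\vP(U)>0$. Put $u(e)=\vP(N_e=1\mid\cF_{r,r}(e))$, and
define $u(f)$ for the other edges by the same function.

\emph{Step 1: $\vP(u=1)>0$.}
Given $\cG_\ell=\cF_{\infty,\ell+r}(e)$, the set $O_\ell$ is known,
and for $f\in O_\ell$ the remaining randomness in $N_f$ lies in
$T^+(f)$. These $N_f$ are therefore conditionally independent, with
$\vP(N_f=1\mid\cG_\ell)=u(f)$. Let $w_\ell=\vP(U\mid\cG_\ell)$, so
that $w_\ell\to\ett_U$ a.s. Let $f_\ell$ maximize $u$ on $O_\ell$ when
this set is non-empty. By Lemma~\ref{Lone},
$u(f_\ell)\ge2w_\ell-1$.

On $U$, let $e=e_0,e_1,\dots$ be the unique open ray. If
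$e_\ell\ne f_\ell$, then $N_{f_\ell}=0$. Hence
\[
\vP(U,\,e_\ell\ne f_\ell)\le\vE\min(w_\ell,2-2w_\ell)\to0,
\]
and so $u(e_\ell)\to1$ in probability on $U$. Thus, for every
$\eps>0$, with probability at least $\vP(U)-o(1)$ there is a path
$e_0,\dots,e_{2r\ell}$ on which at least half of the edges
$e_r,e_{3r},\dots,e_{(2\ell-1)r}$ have $u>1-\eps$.

Let $\nu=\sum_k(k-1)\tp_k<\infty$. The expected number of paths
$e_0,\dots,e_{2r}$ is $\nu^{2r}$. Let $\beta(\eps)$ be the expected
number of them with $u(e_r)>1-\eps$. If $\vP(u=1)=0$, then
$\beta(\eps)\to0$ as $\eps\to0$, by dominated convergence. Now
$u(e_r)$ is determined by the first $2r$ generations of $T^+(e_0)$. By
the branching property, when $\beta(\eps)\le1$ the expected number of
long paths as above is at most
\[
\bigl(2\beta(\eps)^{1/2}\max(1,\nu)^{2r}\bigr)^\ell .
\]
For small $\eps$ this tends to 0, a contradiction.

\emph{Step 2: two alternatives.}
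Let $S$ be the set of edges with $u=1$. If $e\in S$, then $w_1=1$
a.s., so by Lemma~\ref{Lone} $e$ has a child $f\in S$. It has only
one, since $N_e=1$. If moreover $\bar e\notin S$, then
$\bar f\notin S$, for otherwise the child of $\bar f$ in $S$ would be
a second child of $e$ in $S$. Replace $S$ by
$\{e\in S:\bar e\notin S\}$ if this set has positive probability. We
obtain, with $i=r$, an $\cF_{i,i}$-measurable set $S$ of positive
probability that a.s.\ satisfies one of the following.
\begin{itemize}
\item[(A)] Every $e\in S$ has a child in $S$, and $\bar e\notin S$.
\item[(B)] $S$ is closed under reversal, and every vertex is the tail
of 0 or 2 edges of $S$.
\end{itemize}
For $i=0$, the set $S$ would contain every edge. This contradicts (A),
and in case (B) it contradicts $p_0+p_2<1$. So it suffices to reduce
$i\ge1$ to $i-1$.

\emph{Step 3: the reduction.}
In case (A), let
\[
S'=\{f:\vP(f\in S\mid\cF_{i,i-1}(f))=1\}\subseteq S.
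\]
Given $\cF_{i,i}(e)$, the events $\{f\in S\}$ for the children $f$ of
$e$ are independent, with probabilities
$\vP(f\in S\mid\cF_{i,i-1}(f))$. If $e\in S$, their union has
probability 1, and hence so has one of them. Thus every $e\in S$ has a
child in $S'$. So $S'$ has positive probability and satisfies (A).

Next let $S''=\{e:\vP(e\in S'\mid\cF_{i-1,i-1}(e))>0\}\supseteq S'$.
The event that $\bar e\notin S'$ and $e$ has a child in $S'$ belongs
to $\cF_{i-1,i}(e)$. Given $\cF_{i-1,i-1}(e)$, it is therefore
independent of $\{e\in S'\}$, which implies it. Hence it has
conditional probability 1 when $e\in S''$. This shows that $S''$
satisfies (A).

In case (B), condition on $\cF_{i,i-1}(e)$. The indicators
$\ett\{f\in S\}$ for the edges $f$ with tail $e^-$ are then
independent. Their sum is a.s.\ even, so each is a.s.\ constant. Up to
null sets, $\{e\in S\}$ thus belongs to $\cF_{i,i-1}(e)$, and by
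symmetry to $\cF_{i-1,i}(e)$. These $\sigma$-fields are conditionally
independent given $\cF_{i-1,i-1}(e)$, so $S$ is
$\cF_{i-1,i-1}$-measurable.
\end{proof}

\subsection{Classes and the threshold}

\begin{proof}[Proof of Theorem~\ref{Tclass}]
(i) Let $A$ be a class. Apply Lemma~\ref{Lhalf} with $F=T$ to the
property that $A(T)\ne\emptyset$. Given that both half-trees are
infinite, $\Phi(T^+)$ and $\Phi(T^-)$ are independent and equal, and
hence constant. The constant is 1, because $\P(A)>0$ and a cluster in
$A$ contains a doubly infinite path. So if there are two classes, then
with positive probability $T$ contains a cluster of each.

Open the path between these clusters. In each of the two old
backbones, choose an edge ahead of which no mark and no edge has
changed. By Lemma~\ref{Lhalf} with $F=H$, the merged cluster belongs
to both classes, which is impossible.

(ii) Let $A$ be invariant. Condition on the shape of $e$ and on $e$
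being open. The marks off $e$ and the open edges in the two half-trees
are then independent. They remain so when we also require an open ray
from each endpoint into its half-tree. By Lemma~\ref{Lhalf},
$\ett_A$ is then a.s.\ constant. On the backbone, $\ett_A$ is thus a
function of the shape, and this function is constant on each component
of the shape graph. Conversely, as there are countably many shapes,
a.s.\ all backbone shapes of a cluster lie in one component. So each
component defines an invariant property of positive probability, and
(ii) follows.

(iii) Let $r$ be the range, and let $s_1,s_2$ be vertices of the shape
graph. For $i=1,2$, a marked half-tree $T_i$ has the following
property with positive probability. Attaching some second half-tree,
with degrees in the support of $D$, produces a doubly infinite open
path. This path passes through the connecting edge, and through an
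edge of shape $s_i$ at depth greater than $r$ in $T_i$.

Let $a_1$ and $a_2$ be the least elements of the support of $D$ that
are at least 1 and at least 2, respectively. Join $T_1$ to $T_2$ by a
transmitting path through $2r$ vertices of degree $a_2$, whose side
branches have all degrees equal to $a_1$ in their first $r$
generations. Such trees occur with positive probability. This path and
the parts of the two old paths in $T_1$ and $T_2$ form a doubly
infinite path. The ball of radius $r$ about any of its vertices embeds
in the ball about a vertex of one of the old paths. By monotonicity
the new path is open, so $s_1$ and $s_2$ are adjacent. Now use (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TR}\textup{(i)}]
Suppose that $\theta>0$. Give the edges extra uniform marks. Let $H^i$
consist of the open edges with extra mark at least $1/i$ and both
degrees at most $i$. By Lemma~\ref{Lstable}, some $H^i$ has a ray from
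$o$ with positive probability. Then $(1-1/i)^\ell\,\E X_\ell^i$ is
bounded away from 0, so $R>1$.

Conversely, suppose that $R>1$. Fix $\Delta$ such that
$z_\ell=\E X_\ell^\Delta$ has
$\rho:=\limsup z_\ell^{1/\ell}\in(1,\infty)$, and set $z_\ell=1$ for
$\ell\le0$. Consider two paths counted by $X^\Delta_\ell$ that share
exactly $j$ edges. Whether the first $j-r$ edges are open is decided
by the vertices within distance $j$ of $o$. Whether the last
$\ell-j-r$ edges of either path are open is decided within the
half-tree that it enters after the split. In each such half-tree, the
expected number of paths with degrees at most $\Delta$ and these last
edges open is $O(z_{\ell-j-r})$, by mass transport. The three parts of
the tree are independent, so
\[
\E(X_\ell^\Delta)^2\le C\sum_{j=0}^\ell z_{j-r}\,z_{\ell-j-r}^2 ,
\]
where $C$ does not depend on $\ell$.

Take $\lambda\in(\sqrt\rho,\rho)$. Since $z_\ell\lambda^{-\ell}$ is
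unbounded, there are infinitely many $\ell$ such that
$z_i\le\lambda^{i-\ell}z_\ell$ for $-r\le i\le\ell$. For these $\ell$,
\[
\E(X_\ell^\Delta)^2\le Cz_\ell^2\sum_{j\ge0}z_{j-r}\lambda^{-2j}
=C'z_\ell^2,
\]
with $C'<\infty$ because $\lambda^2>\rho$. By the Cauchy--Schwarz
inequality $\P(X_\ell^\Delta>0)\ge1/C'$, and hence $\theta\ge1/C'$.
\end{proof}

\section{The giant components}\label{Sgiant}

We show that a vertex set with few open edges leaving it must be close
to one of finitely many locally defined sets. The method is
sprinkling, which goes back to Erd\H os and R\'enyi and was used for
this graph in \cite{BR}. To apply it we approximate the rule by one
that reads only finitely many types. The essential point is that the
constants in the sprinkling do not depend on the approximation.

We quote two results of Bollob\'as and Riordan
\cite[Theorem 11 and Lemma 21]{BR}, valid under Condition~\ref{C1}.
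First, if $A$ has finite range and uses no marks, and $G_n$ is the
multigraph, then for every $\eps>0$
\begin{equation}\label{conc}
\P\bigl(\bigl||A(G_n)|-n\P(A)\bigr|>\eps n\bigr)\le e^{-\Omega(n)}.
\end{equation}
Secondly,
\begin{equation}\label{simple}
\P\bigl(G^*(n,(d_i)_1^n)\text{ is simple}\bigr)=e^{-o(n)}.
\end{equation}

\subsection{Local statistics}

\begin{lemma}\label{Lconc}
The bound \eqref{conc} holds for both graphs and all properties of
finite range. It also holds for directed edges, with $\mu\vP$ in place
of $\P$.
\end{lemma}

\begin{proof}
Let $A$ have range $r$. Choose finitely many unmarked balls of radius
$r+1$ that have total probability at least $1-\eps/8$ in $T$, and
apply \eqref{conc} to each. Given the graph, count the vertices that
have one of these balls and have property $A$. Changing the marks at
one vertex and its half-edges changes this count by $O(1)$. Azuma's
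inequality gives the claim for the multigraph, and \eqref{simple}
transfers it to the simple graph. For edges, apply this to the
properties ``the root is the tail of exactly $j$ edges in $A$'', and
use \eqref{ui} for large $j$.
\end{proof}

\begin{lemma}\label{Lfollow}
The following hold for vertices, and likewise for directed edges.
\begin{enumerate}
\item Every property $A$ is followed by some sequence $A_n$, and every
such sequence has $|A_n|/n\pto\P(A)$.
\item Suppose that a set is constructed, by a procedure of finite
range, from the marked graph and from finitely many sets that follow
given properties. Then it follows the property defined by the same
procedure on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $A^i$ of finite range with $\P(A\sd A^i)<2^{-i-1}$. Let
$A_n=A^i(G_n)$, where $i\le n$ is maximal such that
$|A^j(G_n)\sd A^{j+1}(G_n)|\le2^{-j}n$ for all $j<i$. For fixed $j$,
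Lemma~\ref{Lconc} shows that $i\ge j$ with probability
$1-e^{-\Omega(n)}$, and then $|A_n\sd A^j(G_n)|\le2^{1-j}n$. The
second assertion follows from \eqref{follow} and Lemma~\ref{Lconc}.

(ii) Replace the inputs by approximations of finite range. The output
changes only within a bounded distance of the errors. By iterating
\eqref{ui}, this neighbourhood has density tending to 0 with that of
the errors, both in $G_n$ and, by mass transport, in $T$.
\end{proof}

\subsection{Types and sprinkling}
Fix $k$, and truncate the marks to $k$ binary digits. Let $s_0(e)$ be
a constant. If $e^-$ has degree greater than $k$, let
$s_{i+1}(e)=\infty$. Otherwise, let $s_{i+1}(e)$ record the truncated
marks of $e^-$ and of the half-edge $e$, and the multiset of pairs
\[
\bigl(\text{truncated marks of }f,\ s_i(\bar f)\bigr),
\qquad f^-=e^-,\ f\ne e.
\]
By induction, $s_{i+1}$ determines $s_i$. The \emph{type} of $e$ is
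$\chi(e)=(s_k(e),s_k(\bar e))$. There are finitely many types, and the
\emph{reverse} of $(a,a')$ is $(a',a)$. As $k\to\infty$, the types
generate the $\sigma$-field of the edge-rooted marked tree.

Suppose that we match the half-edges anew, pairing each with one of
the reverse type. Each new partner has the same value of $s_k$ as the
old one, so induction on $i\le k$ shows that no value of $s_i$
changes. Hence, in the multigraph, given the marks and the types of
all half-edges, \emph{the matching is uniform among those that pair
reverse types}. This observation is taken from Bordenave and Caputo
\cite{BC}.

Let $\partial_FS$ be the set of edges of a graph $F$ with exactly one
endpoint in $S$. Given a vertex set $S$, a set $\Gamma$ of types
\emph{misjudges} $e$ if
$\ett\{e^-\in S\}\ne\ett\{\chi(e)\in\Gamma\}$.

\begin{lemma}\label{Lsprinkle}
For every $\gamma>0$ there are $K$ and $\eta>0$, depending only on
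$\gamma$ and $\mu$, with the following property. Take any $k$, and let
$H'$ consist of the edges whose types lie in a given set closed under
reversal. Colour the edges of $G_n$ red independently with probability
$t\in(0,1)$. Let $H''$ be $H'$ without its red edges, and let $L$ be
the set of vertices in components of $H''$ of order at least $K$.

Then, with probability $1-e^{-\Omega(n)}$, for every $S$ with
$|\partial_{H'}S|\le2\eta n$ some $\Gamma$ misjudges at most
$\gamma n$ red directed edges of $H'$ with both endpoints in $L$.
\end{lemma}

\begin{proof}
By \eqref{simple}, it suffices to treat the multigraph. Condition on
the marks, the types and the edges that are not red. Then $H''$ and
$L$ are known, and the red half-edges are matched uniformly subject to
pairing reverse types.

The set $W=S\cap L$ is a union of components of the graph obtained
from $H''[L]$ by deleting at most $2\eta n$ edges. It therefore
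belongs to a known family of at most
\begin{equation}\label{count}
2^{n/K+2\eta n}\sum_{i\le2\eta n}\binom mi
\end{equation}
sets. Fix one of them. Put a type in $\Gamma$ if at least half of the
red half-edges of the \emph{reverse} type at vertices of $L$ are at
vertices of $W$. Let
\[
Y=\sum_e\bigl(\ett\{\Gamma\text{ misjudges }e\}
-2\cdot\ett\{e\text{ has exactly one endpoint in }W\}\bigr),
\]
where the sum is over the red directed edges of $H'$ with both
endpoints in $L$. For these edges, being misjudged depends on $S$ only
through $W$.

Consider a misjudged red half-edge at a vertex of $L$. Given that its
partner is at a vertex of $L$, the partner is uniform among the other
such red half-edges of the reverse type. By the choice of $\Gamma$, it
is on the opposite side of $W$ with probability at least $1/2$. (If
the type is its own reverse, excluding the half-edge itself only
increases this probability.) Hence $\E Y\le0$.

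Reveal the red edges one at a time. Two choices of a partner are
related by a switching of two edges, which alters at most four terms
of $Y$, each by at most 3. For large $n$ we have $m\le\mu n$, so
Azuma's inequality gives
\[
\P(Y>\gamma n/2)\le\exp\bigl(-\gamma^2n/(1152\mu)\bigr).
\]
Choose $K$ large and $\eta\le\gamma/16$ small, so that \eqref{count}
is at most $\exp(\gamma^2n/(2304\mu))$. With probability
$1-e^{-\Omega(n)}$ we then have $Y\le\gamma n/2$ for all $W$. In that
case the number of misjudged edges in the sum is at most
$\gamma n/2+4|\partial_{H'}S|\le\gamma n$.
\end{proof}

\subsection{Sets with small boundary}
Assume now Condition~\ref{C2}, and write
$\partial S=\partial_{H_n}S$. By Lemma~\ref{Lfollow}, the edge set of
$H_n$ follows the property of being open. This is all that we use
about $H_n$. Let $I_n$ follow $I$, and let $Q_n\subseteq H_n$ be sets
of directed edges that follow the backbone of $H$.

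\begin{lemma}\label{Ledge}
For every $\delta>0$ there are $\eta>0$ and $k$ such that whp, for
every $S$ with $|\partial S|\le\eta n$, some $\Gamma$ misjudges at
most $\delta n$ edges of $Q_n$.
\end{lemma}

\begin{proof}
We choose first $t$, then $K$ and $\eta$, and finally $k$. Consider
the backbone edges $e$ of $H$ for which one endpoint lies in a finite
cluster once $e$ and all red edges are deleted. By
Lemma~\ref{Lstable}, we can choose $t$ so that this property has
$\mu\vP$-measure less than $\delta/8$. It is independent of the colour
of $e$. Put $\gamma=\delta t/8$, and take $K$ and $\eta$ from
Lemma~\ref{Lsprinkle}. By Lemma~\ref{Lfollow}, whp at most $\gamma n$
red edges of $Q_n$ have an endpoint in a component of order less than
$K$ in $H_n$ without its red edges.

Let $H'$ be given by the types with
$\vP(e\text{ is open}\mid\chi(e))>1/2$. By martingale convergence,
Lemma~\ref{Lfollow} and \eqref{ui}, we can choose $k$ so that whp
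$H_n\sd H'$ has at most $\eta n$ edges, and at most $\gamma n$
directed edges are within distance $K$ of it. Then all but
$2\gamma n$ red edges of $Q_n$ lie in $H'$ and have both endpoints in
$L$. Also, $|\partial S|\le\eta n$ implies
$|\partial_{H'}S|\le2\eta n$. By Lemma~\ref{Lsprinkle}, whp every such
$S$ has a $\Gamma$ that misjudges at most $3\gamma n<\delta tn/2$ red
edges of $Q_n$.

If the conclusion of the lemma fails, choose an offending $S$ before
the edges are coloured. Each $\Gamma$ misjudges more than $\delta n$
edges of $Q_n$, and the number of sets $\Gamma$ is bounded. By
Chebyshev's inequality, with conditional probability at least $1/2$
each of them misjudges more than $\delta tn/2$ red ones. So the
probability of failure is at most twice that in the preceding
paragraph.
\end{proof}

\begin{lemma}\label{Lkey}
For every $\eps>0$ there are $\eta>0$ and a finite family $\cB$ of
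properties $B\subseteq I$, followed by sets $B_n$, such that whp every
$S\subseteq I_n$ with $|\partial S|\le\eta n$ satisfies
$|S\sd B_n|\le\eps n$ for some $B\in\cB$.
\end{lemma}

\begin{proof}
Let $J_n$ be the set of vertices within distance $\ell$ in $H_n$ of
the tail of an edge of $Q_n$. Every infinite cluster has a backbone,
so we can choose $\ell$ such that whp
$|I_n\setminus J_n|\le\eps n/2$. Apply Lemma~\ref{Ledge} with a small
$\delta$, taking $\eta\le\delta$. For each $\Gamma$, define
$B_{\Gamma,n}$ in the same way as $J_n$, but using only the edges of
$Q_n$ with type in $\Gamma$. By Lemma~\ref{Lfollow}, it follows a
property $B_\Gamma\subseteq I$. These properties form $\cB$.

Given $S$, take $\Gamma$ from Lemma~\ref{Ledge}. Consider a vertex of
$J_n$ at distance greater than $\ell$ from $\partial S$ and from all
misjudged edges of $Q_n$. It lies in $S$ if and only if it lies in
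$B_{\Gamma,n}$. If $\delta$ is small enough, then by \eqref{ui} this
covers all but $\eps n/2$ vertices of $J_n$. Outside $J_n$, the two
sets differ only within $I_n\setminus J_n$.
\end{proof}

\subsection{Proofs of the limit theorems}
For a property $A$, let
\[
\sigma(A)=\mu\vP\bigl(e\text{ is open},\ e^-\in A(T),\
e^+\notin A(T)\bigr).
\]
A property $A\subseteq I$ is invariant if and only if $\sigma(A)=0$.
By \eqref{ui}, $\sigma$ is continuous in the complete metric
$\P(A\sd A')$. If $A_n$ follows $A$, then
$|\partial A_n|/n\pto\sigma(A)$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
(i) Let $A\subseteq I$, and apply Lemma~\ref{Lkey} to $A_n\cap I_n$.
It shows that if $\sigma(A)<\eta$, then $A$ is within distance $\eps$
of a member of $\cB$. By a diagonal argument, \emph{every sequence of
properties $A^i\subseteq I$ with $\sigma(A^i)\to0$ has a subsequence
that converges to an invariant property}. In particular, the
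$\sigma$-field of invariant properties is compact. It is therefore
purely atomic, since a non-atomic part of measure $a>0$ would contain
infinitely many sets at mutual distance $a/2$. Its atoms are the
classes.

(ii) Let $A$ be a class, followed by $A_n$. We may assume that
$A_n\subseteq I_n$. Fix $\delta>0$. By the compactness just proved,
there is $\kappa>0$ such that, for $B\subseteq I$,
\begin{equation}\label{gap}
\min\bigl(\P(A\cap B),\P(A\setminus B)\bigr)\ge\delta/2
\quad\Longrightarrow\quad\sigma(B)\ge\kappa .
\end{equation}
Take $\eps<\delta/4$ with $\phi(\eps)<\kappa/4$, and take $\eta$ and
$\cB$ from Lemma~\ref{Lkey}. Since $\sigma(I)=0$, whp
$|\partial I_n|\le\min(\eta,\kappa/4)n$. Assume this and the
conclusion of Lemma~\ref{Lkey}.

Suppose that no component of $H_n$ contains all but $3\delta n$
vertices of $A_n$. Then some union of components contains at least
$\delta n$ vertices of $A_n$ and misses at least $\delta n$. Let $S$
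be its intersection with $I_n$. Then
$\partial S\subseteq\partial I_n$, so $|S\sd B_n|\le\eps n$ for some
$B\in\cB$. Consequently,
\[
|A_n\cap B_n|\ge3\delta n/4,\qquad
|A_n\setminus B_n|\ge3\delta n/4,\qquad
|\partial B_n|\le\kappa n/2 .
\]
By \eqref{gap} and Lemma~\ref{Lfollow}, whp none of the finitely many
$B\in\cB$ satisfies all three inequalities. This proves (ii).

(iv) and (v). For fixed $K$, Lemma~\ref{Lfollow} gives
\begin{equation}\label{upper}
N_{\ge K}(H_n)/n\pto\P(|\cC|\ge K),
\end{equation}
and the limit decreases to $\theta$ as $K\to\infty$. On the other
hand, the sets $A_{j,n}$ may be chosen disjoint. So (ii) gives
$N_{\ge\omega(n)}(H_n)\ge\sum_{j\le J}\theta_jn-o_p(n)$ for every $J$.
This proves the first claim in (iv). If there is at most one class,
then $C_1\ge\theta n-o_p(n)$, while $C_1+C_2\le N_{\ge K}+2K$. This
gives the limits of $C_1/n$ and $C_2/n$. The statements about $Z_n$
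follow, because the epidemic starts at a uniformly chosen one of the
$(1-v)n+o_p(n)$ unvaccinated vertices.

(iii) Let $F_n=\bigcup_{j\le J(n)}\partial A_{j,n}$, where the
$A_{j,n}$ are disjoint and $J(n)\to\infty$ so slowly that
$|F_n|=o_p(n)$. The edge set of $H_n-F_n$ still follows the property
of being open, so (ii) applies to it. For fixed $j$ and large $n$,
$A_{j,n}$ is a union of components of this graph, and one of them has
order $\theta_jn+o_p(n)$. By \eqref{upper}, any component other than
the first $J$ of these has order at most
$\sum_{j>J}\theta_jn+o_p(n)$. As $J$ is arbitrary, (iii) follows.

For the converse, suppose that $\cC$ has one or two ends with
probability $a>0$. Vaccinate in addition each vertex independently
with probability $t>0$. This a.s.\ breaks such clusters into finite
pieces. By \eqref{upper} for the new strategy, which does not use
Condition~\ref{C2}, whp $N_{\ge\omega(n)}\le(\theta-a/2)n$. This
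remains true if $t=t_n\to0$ slowly enough, and then the new strategy
has the original rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TR}\textup{(ii)}]
Now $H_n$ is defined exactly by a property of finite range. The sets
constructed in Lemma~\ref{Lfollow}(i) satisfy \eqref{follow} with
failure probability $e^{-\Omega(n)}$ for each $\eps$, and
Lemma~\ref{Lfollow}(ii) preserves this. Use these constructions for
$I_n$, $Q_n$ and $A_n$. For a fixed accuracy, the proofs of Lemmas
\ref{Ledge} and \ref{Lkey}, and of the bounds on $C_1$ and $C_2$
above, use only finitely many instances of \eqref{follow},
Lemma~\ref{Lconc} and Lemma~\ref{Lsprinkle}. Each fails with
probability $e^{-\Omega(n)}$, and the last step in Lemma~\ref{Ledge}
costs only a factor 2.
\end{proof}

\end{document}
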